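\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pl}{\mathrm{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tp}{\bar{\psi}}

\begin{document}

\title[Absorption time: a short proof]{Law of the absorption time of spectrally negative self-similar Markov processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a positive self-similar Markov process with no upward jumps which is absorbed at $0$. Patie [\textit{Ann. Probab.} \textbf{40} (2012) 765--787] proved that the absorption time has a smooth density and expressed its law through an explicit power series. We give a short proof of this theorem in its full generality. We multiply $X_t$ by a suitable independent positive variable, sum the moments of the product with the binomial series, and obtain the survival probability from Euler's gamma integral. One computation covers absorption with or without a jump, and paths of bounded or unbounded variation. It also identifies Kesten's constant. We close with three classical examples.
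\end{abstract}

\maketitle

\section{Introduction}

Let $X=((X_t)_{t\ge0},(\Q_x)_{x>0})$ be a Hunt process on $[0,\infty)$ which is absorbed at $0$ and self-similar of index $1/\alpha>0$. Thus, for all $c,x>0$, the rescaling $X\mapsto(c^{-1}X_{c^\alpha t})_{t\ge0}$ maps $\Q_x$ to $\Q_{x/c}$. We are concerned with the absorption time
\[
T_0=\inf\{t>0;\ X_t=0\}.
\]
By Lamperti's theorem \cite{Lam}, $X$ can be built from a L\'evy process $\xi$ which starts at $0$ and is sent to $-\infty$ at an independent exponential time of rate $q\ge0$. Namely, under $\Q_1$,
\begin{equation}\label{eq:lamperti}
X_t=e^{\xi_{\tau(t)}},\qquad \tau(t)=\inf\{r>0;\ \Sigma_r>t\},\qquad \Sigma_r=\int_0^re^{\alpha\xi_v}\,dv,
\end{equation}
with the conventions $\inf\varnothing=\infty$ and $\xi_\infty=-\infty$. So $T_0$ is the exponential functional $\Sigma_\infty$, and $\{T_0>t\}=\{X_t>0\}$. We work under the usual hypothesis for absorption.

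\medskip
\noindent H: \textit{$q>0$, or else $q=0$ and $\xi$ drifts to $-\infty$.}
\medskip

Exponential functionals occur in fragmentation theory, in branching processes and in the valuation of Asian options and perpetuities; see the surveys \cite{BY05,MS}. When $\xi$ is spectrally negative, their law was determined by Patie \cite[Theorem 2.3]{Pat}. His proof solves a first passage problem for an Ornstein--Uhlenbeck process attached to $X$. It relies on eigenfunctions constructed in earlier papers, on the possibility of starting an $h$-transform of $X$ from $0$, on a study of the zeros of a power series and, for paths of bounded variation, on a Mellin--Barnes continuation.

The later proofs that we know deduce the theorem from a Wiener--Hopf type factorization of $\Sigma_\infty$, which holds for much more general L\'evy processes. In our setting it says that $T_0$ is distributed as $J/G$, where $J$ is the exponential functional of a ladder height subordinator and $G$ is an independent gamma variable. Pardo, Patie and Savov \cite{PPS} obtained this for unkilled processes with finite mean, from a uniqueness theorem for the stationary equation of a generalized Ornstein--Uhlenbeck process. Patie and Savov removed these two restrictions in \cite{PS12} by transforming the exponent and passing to a limit, and in \cite{PS18} they solved the functional equation for the Mellin transform by means of Bernstein-gamma functions. Arista and Rivero \cite{AR} gave a more probabilistic derivation. It starts from the existence of a density, and combines an integral equation for this density with the Wiener--Hopf factorization of the potential measure and with the residual variables of Bertoin and Yor \cite{BY01}.

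Here we compute $\Q_1(X_t>0)$ directly, for fixed $t$. The law of $T_0$ is never characterized by an equation, so no uniqueness statement and no prior knowledge of a density are needed. Nor do we use fluctuation theory, entrance laws, Mellin transforms or estimates in the complex plane. Beyond the setting recalled above and in Section \ref{sec:main}, the probabilistic tools are the L\'evy--Khintchine formula and optional stopping at a bounded time.

The individual ingredients have precedents, although we prove each of them. The variable $J$ is borrowed from \cite{PPS,PS12}, and the recursion for its moments from Carmona, Petit and Yor \cite{CPY97}. Lemma \ref{lem:moments} is a version for the absorbed process of the moment formula of Bertoin and Yor \cite[Proposition 1]{BY02}; see also \cite{BD,CLP}. Identity \eqref{eq:key} is a form of the time--space invariance in \cite[Lemma 3.3]{Pat}, and it reflects the intertwinings with squared Bessel processes studied in \cite{CPY98,PSZ}. What we add is the observation that this identity follows at once from the two moment formulas, and that a single integration turns it into the whole theorem.

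Section \ref{sec:main} contains the statements. The theorem is proved in Sections \ref{sec:ac} and \ref{sec:law}, and its constant is evaluated in Section \ref{sec:const}. Section \ref{sec:ex} collects some consequences and examples.

\section{Main results}\label{sec:main}

From now on $\xi$ has no positive jumps, and its paths are not almost surely nonincreasing. We write $\Pl$ and $\E$ for probability and expectation on a space carrying $\xi$, and we realize $X$ on this space by \eqref{eq:lamperti}. For $u>0$ we have $\E[e^{u\xi_r}]=e^{r\tp(u)}$, where
\begin{equation}\label{eq:LK}
\tp(u)=-q+\bar bu+\frac\sigma2u^2+\int_{-\infty}^0\bigl(e^{ur}-1-ur\mathbb{I}_{\{|r|<1\}}\bigr)\nu(dr),
\end{equation}
with $\bar b\in\R$, $\sigma\ge0$ and $\int(1\wedge r^2)\,\nu(dr)<\infty$. The function $\tp$ is convex and tends to $+\infty$, and H holds exactly when its largest zero $\gamma$ is positive; see \cite[Chapter VII]{Ber}. We assume H throughout and set
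\[
\theta=\frac\gamma\alpha,\qquad \Lambda=\lim_{u\to\infty}\frac{\tp(\alpha u)}u\in(0,\infty],\qquad a_n=\prod_{k=1}^n\frac1{\tp(\gamma+\alpha k)},\qquad a_0=1.
\]
For $\rho>0$ let $(\rho)_n=\Gamma(\rho+n)/\Gamma(\rho)$ and
\begin{equation}\label{eq:series}
\I(\rho;z)=\sum_{n=0}^\infty a_n(\rho)_nz^n.
\end{equation}
In \cite{Pat}, $\theta$ and $\I$ are denoted by $\gamma_\alpha$ and $\I_{\psi_\gamma}$. By the ratio test, the series has radius of convergence $\Lambda$. Since $\Lambda$ is finite when $\xi$ has bounded variation, we first continue the series analytically. To this end, define
\[
\varphi(u)=\frac{\tp(\alpha u)}{u-\theta},\qquad u>0,
\]
where the value at $u=\theta$ is given by continuity.

\begin{prop}\label{prop:ac}
There is a subordinator $\eta$, possibly sent to $+\infty$ at an exponential time, such that $\E[e^{-u\eta_r}]=e^{-r\varphi(u)}$ for $u>0$. The positive random variable
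\[
J=\int_0^\infty e^{-\eta_r}\,dr
\]
has finite moments of all positive orders. The functions $\I(\theta+1;\cdot)$ and $\I(\theta;\cdot)$ extend analytically to the half-plane $\operatorname{Re}z<\Lambda$, where
\begin{equation}\label{eq:ac}
\I(\theta+1;z)=\frac{\E[J^\theta e^{zJ}]}{\E[J^\theta]},\qquad
\I(\theta;z)=\theta\int_0^1v^{\theta-1}\I(\theta+1;vz)\,dv.
\end{equation}
\end{prop}

Only the negative half-line matters below. There, by the identity theorem, these extensions coincide with those of \cite{Pat}. We can now state Patie's theorem, with its constant made explicit.

\begin{theorem}\label{thm:main}
Let $q\ge0$, assume \textup{H}, and put $C_\gamma=\E[J^\theta]/\Gamma(\theta+1)\in(0,\infty)$. Then
\begin{equation}\label{eq:asym}
\I(\theta;-t)\sim\frac{t^{-\theta}}{C_\gamma}\qquad\text{as }t\to\infty,
\end{equation}
and $\Q_x(T_0\ge t)=S(tx^{-\alpha})$ for all $x,t>0$, where
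\begin{equation}\label{eq:S}
S(t)=C_\gamma t^{-\theta}\I(\theta;-t^{-1}).
\end{equation}
Under $\Q_1$, the variable $T_0$ has the infinitely differentiable density
\begin{equation}\label{eq:s}
s(t)=\theta C_\gamma t^{-\theta-1}\I(\theta+1;-t^{-1}),\qquad t>0.
\end{equation}
\end{theorem}

By \eqref{eq:S}, $S(t)\sim C_\gamma t^{-\theta}$ as $t\to\infty$, so $C_\gamma$ is Kesten's constant. It can be expressed through the Laplace exponent alone.

\begin{prop}\label{prop:const}
We have
\begin{equation}\label{eq:const}
C_\gamma=\lim_{n\to\infty}\varphi(n)^{-\theta}\prod_{k=1}^n\frac{\varphi(k+\theta)}{\varphi(k)}.
\end{equation}
If $\theta$ is an integer, then $C_\gamma=1/(\varphi(1)\cdots\varphi(\theta))$.
\end{prop}

\section{Proofs}

Replacing $(X,\xi)$ by $(X^\alpha,\alpha\xi)$ changes none of $T_0$, $\theta$, $\Lambda$, $a_n$ and $\varphi$. In this section we therefore take $\alpha=1$, so that $\theta=\gamma$ and
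\begin{equation}\label{eq:an}
\tp(\theta)=0,\qquad \tp(\theta+n)=n\varphi(\theta+n)=\frac{a_{n-1}}{a_n}>0,\quad n\ge1.
\end{equation}

\subsection{The analytic continuation}\label{sec:ac}
We prove Proposition \ref{prop:ac}. Since $\tp(u)=\tp(u)-\frac u\theta\tp(\theta)$, the linear terms in \eqref{eq:LK} cancel and
\[
\tp(u)=(u-\theta)\Bigl(\frac q\theta+\frac\sigma2u\Bigr)+\int_{-\infty}^0\Bigl(e^{ur}-1-\frac u\theta(e^{\theta r}-1)\Bigr)\nu(dr).
\]
The integrand equals $(u-\theta)\int_0^{-r}(1-e^{-uy})e^{\theta(y+r)}\,dy$. Hence, by Tonelli's theorem,
\[
\varphi(u)=\frac q\theta+\frac\sigma2u+\int_0^\infty(1-e^{-uy})h(y)\,dy,\qquad h(y)=\int_{(-\infty,-y)}e^{\theta(y+r)}\nu(dr).
\]
As $\varphi$ is finite, $\int_0^\infty(1\wedge y)h(y)\,dy<\infty$. So this is the L\'evy--Khintchine formula of a subordinator $\eta$ with killing rate $q/\theta$, drift $\sigma/2$ and L\'evy measure $h(y)\,dy$. Since $\varphi$ does not vanish identically, it is positive and nondecreasing on $(0,\infty)$.

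We have $J>0$ by right-continuity, and $\E[J]=1/\varphi(1)<\infty$. Put $J_r=\int_r^\infty e^{-\eta_v}\,dv$. For $u\ge1$, differentiating $r\mapsto J_r^u$ gives $J^u=u\int_0^\infty e^{-\eta_r}J_r^{u-1}\,dr$. Moreover, $J_r$ is the product of $e^{-\eta_r}$ and an independent copy of $J$. Taking expectations, we get
\begin{equation}\label{eq:rec}
\E[J^u]=\frac u{\varphi(u)}\E[J^{u-1}],\qquad u\ge1.
\end{equation}
Thus all integer moments of $J$, and therefore all its positive moments, are finite. By \eqref{eq:an} and \eqref{eq:rec},
\begin{equation}\label{eq:Jmom}
\E[J^{\theta+n}]=\E[J^\theta]\,(\theta+1)_n\,n!\,a_n,\qquad n\ge0.
\end{equation}
Expanding the exponential now gives the first formula in \eqref{eq:ac} for $|z|<\Lambda$, with absolute convergence. In particular $\E[J^\theta e^{xJ}]<\infty$ for all real $x<\Lambda$, so the right-hand side is analytic for $\operatorname{Re}z<\Lambda$. The second formula holds for $|z|<\Lambda$ because $(\theta)_n=(\theta+1)_n\,\theta/(\theta+n)$, and its right-hand side is analytic in the same half-plane. \qed

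\subsection{The distribution of $T_0$}\label{sec:law}
Consider the polynomials
\[
p_n(t)=\sum_{k=0}^na_k\frac{t^{n-k}}{(n-k)!},
\]
which satisfy $p_0=1$ and $p_n(t)=a_n+\int_0^tp_{n-1}(r)\,dr$ for $n\ge1$. Since $(\rho)_{k+j}=(\rho)_k(\rho+k)_j$, the binomial series gives, for $\rho>0$ and $t\in\R$,
\begin{equation}\label{eq:gen}
\begin{split}
\sum_{n=0}^\infty(\rho)_np_n(t)(-z)^n&=\sum_{k=0}^\infty a_k(\rho)_k(-z)^k\sum_{j=0}^\infty\frac{(\rho+k)_j}{j!}(-tz)^j\\
&=(1+tz)^{-\rho}\,\I\Bigl(\rho;-\frac z{1+tz}\Bigr).
\end{split}
\end{equation}
All these series converge absolutely when $|z|(|t|+1/\Lambda)<1$.

\begin{lemma}\label{lem:moments}
For every $t\ge0$ and every integer $n\ge0$, we have $a_n\E[X_t^{\theta+n}]=p_n(t)$.
\end{lemma}

\begin{proof}
Put $Y_N=\exp(\xi_{\tau(t)\wedge N})$ for $N=1,2,\ldots$. Then $Y_N\to X_t$ almost surely; on $\{\tau(t)=\infty\}$ this follows from H. Let $u>0$. The conditional expectation of $e^{u\xi_{r+v}}$ given the past at time $r$ is $e^{u\xi_r}e^{v\tp(u)}$, so
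\[
e^{u\xi_r}-\tp(u)\int_0^re^{u\xi_v}\,dv,\qquad r\ge0,
\]
is a right-continuous martingale. Stopping it at the bounded time $\tau(t)\wedge N$ yields
\[
\E[Y_N^u]=1+\tp(u)\,\E\Bigl[\int_0^{\tau(t)\wedge N}e^{u\xi_v}\,dv\Bigr].
\]
For $u>1$, the substitution $r=\Sigma_v$ gives $\int_0^{\tau(t)}e^{u\xi_v}\,dv=\int_0^{t\wedge T_0}X_r^{u-1}\,dr=\int_0^tX_r^{u-1}\,dr$. By \eqref{eq:an} and monotone convergence,
\begin{equation}\label{eq:lim}
\E[Y_N^\theta]=1,\qquad \lim_{N\to\infty}a_n\E[Y_N^{\theta+n}]=a_n+\int_0^ta_{n-1}\E[X_r^{\theta+n-1}]\,dr,\quad n\ge1.
\end{equation}
Fatou's lemma and induction on $n$ show that $a_n\E[X_t^{\theta+n}]\le p_n(t)$ for all $t$. Hence all the limits in \eqref{eq:lim} are finite. The sequence $(Y_N)$ thus has bounded moments of every order, and each of its positive powers is uniformly integrable. So $\E[Y_N^{\theta+n}]\to\E[X_t^{\theta+n}]$, and the same induction gives equality.
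\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$, take $J$ independent of $X$, and set $W=JX_t$. By \eqref{eq:Jmom} and Lemma \ref{lem:moments},
\[
\E[W^{\theta+n}]=\E[J^\theta]\,(\theta+1)_n\,n!\,p_n(t),\qquad n\ge0.
\]
Multiply by $(-z)^n/n!$ and sum. By Fubini's theorem and \eqref{eq:gen} with $\rho=\theta+1$, for small $z>0$,
\begin{equation}\label{eq:key}
\E[W^\theta e^{-zW}]=\E[J^\theta]\,(1+tz)^{-\theta-1}\,\I\Bigl(\theta+1;-\frac z{1+tz}\Bigr).
\end{equation}
Both sides are analytic on $(0,\infty)$: the left one is the Laplace transform of a finite measure, and the right one is covered by Proposition \ref{prop:ac}. Hence \eqref{eq:key} holds for all $z>0$.

We now integrate \eqref{eq:key} against $z^{\theta-1}\,dz/\Gamma(\theta)$. Since
\[
\frac1{\Gamma(\theta)}\int_0^\infty w^\theta e^{-zw}z^{\theta-1}\,dz=\mathbb{I}_{\{w>0\}},\qquad w\ge0,
\]
the left-hand side gives $\Pl(W>0)=\Pl(X_t>0)=\Q_1(T_0>t)$, by Tonelli's theorem. On the right-hand side we substitute $y=z/(1+tz)$, for which $y^{\theta-1}\,dy=(1+tz)^{-\theta-1}z^{\theta-1}\,dz$. The result is
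\begin{equation}\label{eq:tail}
\Q_1(T_0>t)=\theta C_\gamma\int_0^{1/t}y^{\theta-1}\I(\theta+1;-y)\,dy.
\end{equation}

The right-hand side of \eqref{eq:tail} is an infinitely differentiable function of $t>0$ which vanishes at infinity, and $T_0>0$ almost surely. So $T_0$ has a density, and differentiation gives \eqref{eq:s}. The substitution $y=v/t$ and the second formula in \eqref{eq:ac} turn \eqref{eq:tail} into \eqref{eq:S}, and self-similarity handles a general starting point $x$. Finally, \eqref{eq:asym} is the statement that $S(1/t)\to\Q_1(T_0>0)=1$ as $t\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:const}}\label{sec:const}
We follow the Bohr--Mollerup argument; for product formulas of this kind, see \cite{Web,MZ,HY}. The function $u\mapsto\log\E[J^u]$ is convex. Compare its slopes on $[n-1,n]$, $[n,n+\theta]$ and $[n+\theta,n+\theta+1]$. By \eqref{eq:rec} and the monotonicity of $\varphi$,
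\[
\Bigl(\frac n{\varphi(n)}\Bigr)^\theta\le\frac{\E[J^{n+\theta}]}{\E[J^n]}\le\Bigl(\frac{n+\theta+1}{\varphi(n)}\Bigr)^\theta.
\]
By \eqref{eq:rec} again, the middle term equals
\[
C_\gamma\,\frac{\Gamma(n+\theta+1)}{n!}\prod_{k=1}^n\frac{\varphi(k)}{\varphi(k+\theta)}.
\]
As $\Gamma(n+\theta+1)/n!\sim n^\theta$, we obtain \eqref{eq:const}. The formula for integer $\theta$ is immediate from \eqref{eq:rec}. \qed

\section{Some final remarks and examples}\label{sec:ex}

We return to a general $\alpha>0$. The proof above also yields the factorization of \cite{PPS,PS12} in the spectrally negative case, the formula of \cite{Pat} for the derivatives, and the Euler transformed series of \cite{Pat}, which converges for every $t>0$. Let $G_\rho$ denote a gamma variable with shape $\rho$ and scale $1$. In each quotient below, the numerator and the denominator are independent.

\begin{cor}\label{cor}
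Under $\Q_1$, $T_0$ has the law of $J/G_\theta$. For $m=0,1,\ldots$ and $t>0$,
\[
s^{(m)}(t)=(-1)^m(\theta)_{m+1}C_\gamma t^{-\theta-m-1}\I(\theta+m+1;-t^{-1}).
\]
If $\Lambda<\infty$, then for all $t>0$,
\[
S(t)=C_\gamma\sum_{n=0}^\infty(-1)^n(\theta)_n\,p_n(-1/\Lambda)\,(t+1/\Lambda)^{-\theta-n}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:ac} and \eqref{eq:tail},
\[
S(t)=\frac1{\Gamma(\theta)}\E\Bigl[\int_0^{J/t}v^{\theta-1}e^{-v}\,dv\Bigr]=\Pl(J/G_\theta>t).
\]
Next, \eqref{eq:series} gives $\rho\,\I(\rho+1;z)=(\rho+z\partial_z)\I(\rho;z)$. This relation continues each $\I(\theta+m;\cdot)$ to $\operatorname{Re}z<\Lambda$, and it yields the formula for $s^{(m)}$ by induction. Finally, take $\rho=\theta$ and replace $t$ by $-1/\Lambda$ in \eqref{eq:gen}. For $|z|<\Lambda$, the point $-z/(1-z/\Lambda)$ has real part less than $\Lambda/2$. So the last expression in \eqref{eq:gen} is analytic in this disc, and its Taylor series converges to it there. It remains to evaluate at $z=(t+1/\Lambda)^{-1}$, where $1-z/\Lambda=tz$.
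\end{proof}

The three examples treated in \cite{Pat} can now be read off from $\varphi$.

\subsection{Bessel processes}
Let $\alpha=1$ and $\tp(u)=2u^2+2bu-q$, with $q>0$ or $b<0$. Then $X$ is a squared Bessel process of index $b$, killed at rate $q/X_t$. Here $\varphi(u)=2(u+c)$ with $c=\theta+b\ge0$, so $\eta$ is the drift $\eta_r=2r$ killed at rate $2c$. If $q=0$, then $c=0$ and $J=1/2$, and we find Dufresne's identity $T_0\overset{(d)}{=}1/(2G_{-b})$ \cite{Duf}. If $q>0$, then $2J$ is a beta variable $B_{1,c}$ with parameters $1$ and $c$, and we find Yor's identity $T_0\overset{(d)}{=}B_{1,c}/(2G_\theta)$ \cite{Yor}.

\subsection{The maximum of a spectrally positive stable process}
Let $1<\alpha<2$, let $Z$ be the L\'evy process with $\E[e^{-uZ_1}]=e^{u^\alpha}$, and let $X$ be $x-Z$ sent to $0$ when it leaves $(0,\infty)$. The underlying exponent is $\tp(u)=\Gamma(u+1)/\Gamma(u+1-\alpha)$; see \cite{CC,Pat09}. Thus $\theta=1-1/\alpha$, $\Lambda=\infty$, $a_n=\Gamma(\alpha)/\Gamma(\alpha n+\alpha)$ and
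\[
\varphi(u)=\frac{V(u)}{V(u-1)}\quad\text{for }u\ge1,\qquad\text{where } V(u)=\frac{\Gamma(\alpha u+1)}{\Gamma(u+1/\alpha)}.
\]
The product in \eqref{eq:const} telescopes, and $V(n+\theta)/V(n)\sim\varphi(n)^\theta$ by Stirling's formula. Hence $C_\gamma=V(0)/V(\theta)=1/(\Gamma(\alpha)\Gamma(1/\alpha))$. Since $(-1)^n(\theta)_n=\Gamma(1/\alpha)/\Gamma(1/\alpha-n)$, we get
\[
\Pl\Bigl(\sup_{0\le r\le1}Z_r\le x\Bigr)=S(x^{-\alpha})=\sum_{n=0}^\infty\frac{x^{\alpha n+\alpha-1}}{\Gamma(\alpha n+\alpha)\Gamma(1/\alpha-n)},\qquad x>0.
\]
This is the formula of Bernyk, Dalang and Peskir \cite{BDP}, in integrated form.

\subsection{Saw-tooth processes}
For the processes of \cite{CPY98}, take $\alpha=1$, $q=0$ and $\tp(u)=u(u+\delta-1)/(u+\delta+\beta-1)$, with $1-\beta<\delta<1$. Then $\theta=1-\delta$, $\Lambda=1$ and $\varphi(u)=u/(u+\delta+\beta-1)$. By \eqref{eq:rec}, $\E[J^n]=(\beta+\delta)_n$ for all $n$, so $J$ is distributed as $G_{\beta+\delta}$. Therefore $T_0\overset{(d)}{=}G_{\beta+\delta}/G_{1-\delta}$ and
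\[
s(t)=\frac{\Gamma(1+\beta)}{\Gamma(1-\delta)\Gamma(\beta+\delta)}\,t^{\beta+\delta-1}(1+t)^{-1-\beta},\qquad t>0.
\]

\end{document}
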